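\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\ft}{\tilde{f}}
\newcommand{\UU}{\mathcal{U}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\out}{Out}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\intr}{int}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{obs}[thm]{Observation}

\title[Anosov diffeomorphisms and relative hyperbolicity]{Anosov diffeomorphisms and relatively hyperbolic fundamental groups}
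\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a closed aspherical manifold with non-elementary relatively hyperbolic fundamental group supports no transitive Anosov diffeomorphism. Nothing is assumed about the peripheral subgroups or the outer automorphism group.

We reach the same conclusion for two classes of manifolds whose fundamental groups have infinitely many ends. In particular, no connected sum of two or more aspherical manifolds supports a transitive Anosov diffeomorphism.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every known Anosov diffeomorphism of a closed manifold is topologically conjugate to an affine map of an infranilmanifold. It is a problem of Anosov and Smale \cite{Smale} to decide whether any other manifold supports one. Obstructions for various classes of manifolds can be found in \cite{GL}, \cite{GRH}, \cite{Hirsch}, \cite{NeoI}, \cite{NeoII}, \cite{RS} and \cite{Yano}.

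Our main theorem settles this problem, for transitive diffeomorphisms, on all aspherical manifolds with relatively hyperbolic fundamental group.

\begin{restatable*}{thm}{mainrelhyp}
\label{main rel hyp}
Let $M$ be a closed aspherical manifold whose fundamental group is non-elementary relatively hyperbolic. Then $M$ supports no transitive Anosov diffeomorphism.
\end{restatable*}

Groups with infinitely many ends are relatively hyperbolic, but they are never fundamental groups of closed aspherical manifolds. For these we need only control half of the homology of the universal cover, $\Mt$.

\begin{restatable*}{thm}{mainends}
\label{main ends}
Let $M$ be a closed $d$-manifold whose fundamental group has infinitely many ends, and suppose that $H_k(\Mt;\Q)=0$ for $2\le k\le d/2$. Then $M$ supports no transitive Anosov diffeomorphism.
\end{restatable*}

For connected sums we can allow the universal cover to have homology in these degrees.

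\begin{restatable*}{thm}{mainsums}
\label{main sums}
Let $M$ be a connected sum of two or more closed $d$-manifolds $M_i$, where $d\ge 3$. Suppose that each $\pi_1(M_i)$ is one-ended and that the intersection pairing $H_k(\Mt_i;\Q)\times H_{d-k}(\Mt_i;\Q)\to\Q$ is zero for $2\le k\le d-2$. Then $M$ supports no transitive Anosov diffeomorphism.

In particular, this holds whenever all the $M_i$ are aspherical.
\end{restatable*}

Some hypothesis on the summands is needed, since the connected sum of a torus with an exotic sphere can support an Anosov diffeomorphism \cite{FJ}. Transitivity holds for every volume preserving Anosov diffeomorphism, and conjecturally for all of them. We use it in an essential way, and we do not exclude non-transitive examples on these manifolds.

The closest earlier results are those of Yano and of Gogolev and Lafont. By Ruelle and Sullivan \cite{RS}, a transitive Anosov diffeomorphism with oriented invariant bundles expands a homology class. Such a class has zero simplicial norm, and Yano \cite{Yano} used this to rule out negatively curved manifolds. Gogolev and Lafont \cite[Lemma 4.1]{GL} observed that an aspherical manifold for which $\out(\pi_1M)$ is torsion has no Anosov diffeomorphism, transitive or not. This covers hyperbolic fundamental groups in dimension at least three. They also treated products of such manifolds with infranilmanifolds, and Neofytidis \cite{NeoI,NeoII} treated further products.

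Neither of these arguments applies to relatively hyperbolic groups in general. For instance, truncate a finite volume hyperbolic $d$-manifold with toral cusps, and glue a copy of $\Sigma\times T^{d-2}$ to each boundary component, where $\Sigma$ is a one-holed torus. The result is aspherical, and its fundamental group is hyperbolic relative to those of the new pieces, by \cite{Dahmani}. Diffeomorphisms of $\Sigma$ which fix the boundary extend to the whole manifold, and they can expand homology classes. Many more manifolds as in Theorem~\ref{main rel hyp} come from relative strict hyperbolisation \cite{Belegradek}.

Our approach is to study a cohomology class $\omega$ which grows at exactly the rate of the topological entropy, and to replace the bounded classes implicit in Yano's argument by quasi-cocycles. We first show that orbits spread out uniformly in all infinite covers. We combine this with the extension theorem of Frigerio, Pozzetti and Sisto \cite{FPS} to see that $\omega$ vanishes on every subgroup which is made parabolic by infinitely many iterates of the diffeomorphism. This is Theorem~\ref{vanishing}, and Theorem~\ref{main ends} follows quickly.

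For Theorem~\ref{main rel hyp} there is the further difficulty that an automorphism need not preserve the peripheral structure. In Section~\ref{section rel hyp} we use a limiting action on a tree to find, nevertheless, such a subgroup on which $\omega$ does not vanish.

\section{Anosov Diffeomorphisms and Cohomology}

\subsection{Reductions}

All manifolds are smooth and connected. Homology, cohomology and differential forms have complex coefficients unless we say otherwise.

\begin{defn}
A $C^1$ diffeomorphism $f$ of a closed $d$-manifold $M$ is Anosov if there are a continuous invariant splitting $TM=E^s\oplus E^u$, a continuous Riemannian metric and a constant $0<\kappa<1$ such that $\|Df|_{E^s}\|\le\kappa$ and $\|Df^{-1}|_{E^u}\|\le\kappa$. It is transitive if it has a dense orbit.
\end{defn}

We choose the metric so that the splitting is orthogonal. We write $s$ and $u$ for the ranks of $E^s$ and $E^u$, and $\log\lambda>0$ for the topological entropy of $f$.

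The following facts are standard; see \cite[Section 5.10]{BS} and \cite[Chapter 18]{KH}. An Anosov diffeomorphism is transitive if and only if its periodic points are dense. In that case every stable leaf is dense, the points with dense forward orbit form a dense set, and $|\fix(f^n)|$ has exponential growth rate $\lambda$.

\begin{defn}
We call an Anosov diffeomorphism \emph{normalised} if it is $C^\infty$ and transitive, preserves orientations of $E^s$ and $E^u$, and has $s,u\ge2$.
\end{defn}

\begin{lemma}\label{reduction}
Suppose that $M$ supports a transitive Anosov diffeomorphism and that $\pi_1(M)$ is not abelian. Then some finite cover of $M$ supports a normalised Anosov diffeomorphism with $u\le d/2$.
\end{lemma}

\begin{proof}
By Franks \cite{Franks} and Newhouse \cite{Newhouse}, if $s=1$ or $u=1$ then $M$ is homeomorphic to a torus. So $s,u\ge 2$. By structural stability we may take $f$ to be $C^\infty$. Some power of $f$ lifts to a finite cover on which both bundles are oriented, and preserves these orientations. The lift still has dense periodic points. Finally, replace it by its inverse if necessary.
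\end{proof}

Until the end of Section~\ref{section quasi}, $f$ denotes a normalised Anosov diffeomorphism of $M$. Letters $C,C',\ldots$ denote positive constants which do not depend on the iterate $n$.

\subsection{The top eigenvalue}

Let $J_n(x)=|\det D_xf^n|_{E^u}|$ for $n\ge0$. Exactly $u$ singular values of $D_xf^n$ come from $E^u$. These are at least $\kappa^{-n}$, and the others are at most $\kappa^n$. Hence
\begin{equation}\label{exterior}
\|\Lambda^kD_xf^n\|\le\kappa^{n|k-u|}J_n(x)\qquad\text{for }0\le k\le d.
\end{equation}

Fix a Markov partition for $f$ of small diameter \cite[Chapter 3]{Bowen}. This is a finite cover of $M$ by sets, called rectangles, which are the closures of their interiors and have disjoint interiors. Write $R\to S$ if $f(\intr R)$ meets $\intr S$. The adjacency matrix $A$ of this directed graph is irreducible, with Perron--Frobenius eigenvalue $\lambda$. In particular there are at most $C\lambda^n$ paths of length $n$.

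The interiors of the rectangles form a dense open set, so $f(R)$ is covered by those $S$ with $R\to S$. Thus every $x\in R_0$ \emph{follows} some path $R_0\to\cdots\to R_n$, meaning that $f^j(x)\in R_j$ for all $j$.

\begin{lemma}\label{volume}
The integral of $J_n$ over the set of points which follow a given path of length $n$ is at most $C$. Hence $\int_MJ_n\le C'\lambda^n$.
\end{lemma}

\begin{proof}
If $x$ follows the path, then the set lies in the Bowen ball consisting of those $y$ with $d(f^jx,f^jy)\le\varepsilon$ for $0\le j\le n$, where $\varepsilon$ is the diameter of the partition. For small $\varepsilon$, the Volume Lemma \cite[Lemma 4.7]{Bowen} says that this ball has volume at most $C''J_n(x)^{-1}$. On the ball, $J_n(y)/J_n(x)$ is uniformly bounded, by the usual distortion estimate for the unstable Jacobian of a $C^2$ Anosov diffeomorphism.
\end{proof}

The next result goes back to \cite{RS} and \cite{SW}. We include the short proof.

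\begin{prop}\label{top eigenvalue}
The map $f^*$ on $H^u(M)$ has an eigenvalue of modulus $\lambda$.
\end{prop}

\begin{proof}
For closed forms $a$ and $b$ of degrees $k$ and $d-k$, \eqref{exterior} and Lemma~\ref{volume} give $|\int_M(f^n)^*a\wedge b|\le C\kappa^{n|k-u|}\lambda^n$. By Poincar\'e duality, the spectral radius of $f^*$ on $H^k(M)$ is at most $\kappa^{|k-u|}\lambda$.

On the other hand, every fixed point of $f^n$ has index $(-1)^u$. So the Lefschetz number of $f^n$ has absolute value $|\fix(f^n)|$, and $f^*$ has an eigenvalue of modulus at least $\lambda$ in some degree.
\end{proof}

\section{Infinite Covers}

Let $G=\pi_1(M)$ act on $\Mt$ on the left. We use the same notation for $J_n$ and for its lift to $\Mt$. Every lift $F$ of an iterate of $f$ has an \emph{associated automorphism} $\theta\in\aut(G)$, defined by $F(gx)=\theta(g)F(x)$. Fix a lift $\ft$ of $f$, with associated automorphism $\varphi$. The automorphisms associated to lifts of $f^n$ are then exactly those in the outer class of $\varphi^n$.

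\subsection{Tiles}

Each rectangle lies in a small ball, so its preimage in $\Mt$ is a disjoint union of copies of it. We call these \emph{tiles}. They form a locally finite closed cover of $\Mt$, and $G$ permutes them freely. For tiles $R$ and $S$ we write $R\to S$ if $\ft(\intr R)$ meets $\intr S$.

\begin{obs}\label{tile facts}
If $R\to S$ then $gR\to\varphi(g)S$ for all $g\in G$. Since the rectangles are small, the edges leaving a tile correspond bijectively to the edges leaving the rectangle below it, and likewise for entering edges. As before, every point of a tile follows, under $\ft$, a path of any given length starting at that tile.
\end{obs}

\begin{defn}
Two tiles are \emph{$n$-linked} if there are paths of length $n$ from both of them to a common tile.
\end{defn}

This relation is $G$-invariant, and $n$-linked tiles are $(n+1)$-linked.

\begin{lemma}\label{linked}
There is an $N\ge1$ such that any two tiles are joined by a finite chain in which consecutive tiles are $N$-linked.
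\end{lemma}

\begin{proof}
Let $\sim$ be the equivalence relation generated by being $n$-linked for some $n$. Call $x\in\Mt$ generic if its image in $M$ has dense forward orbit.

Suppose that tiles $R$ and $R'$ contain points $y$ and $y'$ on the stable leaf of a generic point $x$. The distances from $\ft^n(x)$ to $\ft^n(y)$ and $\ft^n(y')$ tend to zero. So for some $n$ both $\ft^n(y)$ and $\ft^n(y')$ lie in the interior of one tile, and hence in no other tile. Thus $R$ and $R'$ are $n$-linked.

Now suppose that $R$ and $R'$ share a point $z$. Since stable leaves are dense in $M$, the stable leaf of $z$ meets the interior of some tile $S$. The same is then true for all points near $z$. Both $R$ and $R'$ contain generic points arbitrarily near $z$, so $R\sim S\sim R'$.

As $\Mt$ is connected, any two tiles are joined by a chain of intersecting tiles. There are finitely many $G$-orbits of intersecting pairs, so a single $N$ suffices.
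\end{proof}

\subsection{Dispersion}

The proof of the following is an energy argument, of the kind used for random walks on infinite graphs \cite{Woess}. Note that the subgroup is not assumed to be $\varphi$-invariant.

\begin{prop}\label{dispersion}
For every $\varepsilon>0$ there is an $n_0$ with the following property. If $n\ge n_0$, $H\le G$ has infinite index and $R_0,S_0$ are tiles, then at most $\varepsilon\lambda^n$ paths of length $n$ start at $R_0$ and end in the orbit $HS_0$.
\end{prop}

\begin{proof}
Let $l$ and $r$ be positive left and right eigenvectors of $A$, regarded as functions on tiles. For a real function $\rho$ on tiles, put
$$
(T\rho)(S)=\sum_{R\to S}\frac{l(R)}{\lambda\, l(S)}\rho(R).
$$
The coefficients sum to one, so $T$ does not increase the supremum. Suppose that $\rho$ is invariant under a subgroup $K$ and is supported on finitely many $K$-orbits. Let $\langle\rho\rangle_K$ be the sum of $l(R)r(R)\rho(R)$ over representatives $R$ of the orbits. By Observation~\ref{tile facts} and the equation $Ar=\lambda r$, the function $T\rho$ is $\varphi(K)$-invariant and
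\begin{equation}\label{mass}
\langle T\rho\rangle_{\varphi(K)}=\langle\rho\rangle_K .
\end{equation}

Let $K$ have infinite index, and let $\rho_0$ be the indicator function of $KR_0$. With $N$ as in Lemma~\ref{linked}, put $\rho_j=T^{jN}\rho_0$, $K_j=\varphi^{jN}(K)$ and $e_j=\langle\rho_j^2\rangle_{K_j}$. The constants below do not depend on $K$, $R_0$ or $j$. By \eqref{mass},
$$
e_j-e_{j+1}=\big\langle T^N(\rho_j^2)-(T^N\rho_j)^2\big\rangle_{K_{j+1}} .
$$
At a tile $S$, the function in brackets is the variance of $\rho_j$ over the initial tiles of the paths of length $N$ ending at $S$. The weights of these paths are bounded below. Hence
\begin{equation}\label{energy}
e_j-e_{j+1}\ge C^{-1}\big(\rho_j(R)-\rho_j(R')\big)^2\quad\text{whenever $R$ and $R'$ are $N$-linked.}
\end{equation}

Suppose that $\max\rho_j\ge\eta>0$. By \eqref{mass}, we have $\rho_j\ge\eta/2$ on at most $C'/\eta$ orbits of $K_j$, whereas there are infinitely many orbits. Take a shortest chain of $N$-linked tiles from the set $\{\rho_j\ge\eta\}$ to the set $\{\rho_j<\eta/2\}$. It visits no orbit twice, so it has at most $C'/\eta$ steps. Across one of these, $\rho_j$ changes by at least $\eta^2/2C'$. By \eqref{energy}, $e_j-e_{j+1}\ge\eta^4/C''$.

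Now $e_0$ is uniformly bounded and $e_j\ge0$. Therefore $\max T^n\rho_0<\eta$ for all $n$ beyond a bound which depends only on $\eta$.

Given such an $n$, take $K=\varphi^{-n}(H)$. The number of paths of length $n$ from $R_0$ to $HS_0$ equals the number from $KR_0$ to $S_0$. This is $\lambda^n(T^n\rho_0)(S_0)\,l(S_0)/l(R_0)$, which is at most $\varepsilon\lambda^n$ if $\eta$ is small enough.
\end{proof}

\begin{cor}\label{escape}
Let $H\le G$ have infinite index. Let $\psi\ge0$ be a continuous $H$-invariant function on $\Mt$ which tends to zero at infinity in $H\backslash\Mt$. For each $n$ let $F_n$ be any lift of $f^n$. Then for every compact $B\subseteq\Mt$,
$$
\int_B(\psi\circ F_n)\,J_n=o(\lambda^n).
$$
\end{cor}

\begin{proof}
We may assume that $B$ is a tile. Write $F_n=g_n\ft^n$ with $g_n\in G$, and let $\eta>0$. The set $\{\psi\ge\eta\}$ meets only finitely many orbits of tiles, $HS_1,\ldots,HS_q$. Each $g_n^{-1}HS_i$ is an orbit of $g_n^{-1}Hg_n$. So by Proposition~\ref{dispersion}, only $o(\lambda^n)$ paths of length $n$ from $B$ end in one of these. A point following any of the other $O(\lambda^n)$ paths has $\psi\circ F_n<\eta$. Since $\psi$ is bounded, Lemma~\ref{volume} bounds the integral by $o(\lambda^n)+C\eta\lambda^n$, with $C$ independent of $\eta$.
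\end{proof}

\section{Quasi-cocycles}\label{section quasi}

\subsection{From cochains to forms}

A $k$-cochain is any function $c\colon G^{k+1}\to\CC$. We write $\delta$ for the homogeneous coboundary, and $\theta^*c$ for the result of precomposing each variable of $c$ with a map $\theta$. For $H\le G$, the cochains invariant under the diagonal left action of $H$ compute $H^*(H)$.

Choose a smooth compactly supported $\chi\ge0$ on $\Mt$ whose translates $\chi_g(x)=\chi(g^{-1}x)$ sum to one, and put
$$
W(c)=\sum_{g_0,\ldots,g_k\in G}c(g_0,\ldots,g_k)\,\chi_{g_0}\,d\chi_{g_1}\wedge\cdots\wedge d\chi_{g_k}.
$$
This is the usual Whitney form. It is $G$-equivariant in $c$, and $dW(c)=W(\delta c)$ because $\sum_g d\chi_g=0$.

\begin{obs}\label{comparison}
For each $H\le G$, the map $W$ induces the natural map $H^k(H)\to H^k(H\backslash\Mt)$. If $H_j(\Mt;\Q)=0$ for $1\le j\le k$, then this is an isomorphism, by the spectral sequence of the covering.
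\end{obs}

\begin{lemma}\label{homotopy}
Let $F$ be a lift of $f^n$, where $n\ge0$, with associated automorphism $\theta$. There is a $G$-equivariant linear map $K_F$ from cochains to forms, lowering degree by one, such that
$$
F^*W(c)-W(\theta^*c)=dK_F(\theta^*c)+K_F(\theta^*\delta c).
$$
Moreover, $|K_F(\beta)|\le C\|\beta\|_\infty J_n$ pointwise for every bounded cochain $\beta$, where $C$ does not depend on $n$, $F$ or $\beta$.
\end{lemma}

\begin{proof}
On $\Mt\times[0,1]$ consider the equivariant partition of unity
$$
\xi_g=(1-t)\chi_g+t\,(\chi_{\theta(g)}\circ F).
$$
Define $W_\xi$ by the same formula as $W$, and let $K_F(a)=\int_0^1\iota_{\partial/\partial t}W_\xi(a)\,dt$. The form $W_\xi(\theta^*c)$ restricts to $W(\theta^*c)$ at $t=0$ and to $F^*W(c)$ at $t=1$. So the identity is the usual homotopy formula for forms.

The number of $\xi_g$ which are non-zero near a given point is at most twice the multiplicity of the supports of the $\chi_g$. So at each point $K_F(\beta)$ is a sum of a bounded number of terms. Each is a scalar of modulus at most $\|\beta\|_\infty$, times a wedge of forms $d\chi_g$, times the pullback under $F$ of another such wedge. The estimate now follows from \eqref{exterior}.
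\end{proof}

\begin{cor}\label{group class}
If $H_k(\Mt;\Q)=0$ for $1\le k\le u$, then there is a non-zero $\omega\in H^u(G)$ with $\varphi^*\omega=\mu\omega$ and $|\mu|=\lambda$.
\end{cor}

\begin{proof}
By Lemma~\ref{homotopy}, the isomorphism $H^u(G)\to H^u(M)$ carries $\varphi^*$ to $f^*$. Now apply Proposition~\ref{top eigenvalue}.
\end{proof}

\subsection{The vanishing theorem}

We refer to \cite{Bowditch}, \cite{Hruska} and \cite{OsinRel} for relatively hyperbolic groups. We discard finite peripheral subgroups, and call a subgroup \emph{parabolic} if it is conjugate into a peripheral one. The group is \emph{non-elementary} if it is not virtually cyclic and its peripheral subgroups $P_i$ are proper. In that case it contains a non-abelian free group.

The family $\{P_i\}$ is almost malnormal: if $P_i\cap gP_jg^{-1}$ is infinite, then $i=j$ and $g\in P_i$. In particular, a proper peripheral subgroup has infinite index. The family is also hyperbolically embedded \cite[Proposition 4.28]{DGO}, so the following applies to it.

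\begin{thm}[Frigerio--Pozzetti--Sisto {\cite[Theorem 1]{FPS}}]\label{extension}
Let $P$ belong to a hyperbolically embedded family of subgroups of a group $G$, and let $E$ be a normed space with a linear isometric $G$-action. Let $k\ge1$ and let $a\colon P^{k+1}\to E$ be alternating and $P$-equivariant, with $\delta a$ bounded. Then there is a $G$-equivariant $\Theta\colon G^{k+1}\to E$ such that $\delta\Theta$ is bounded and $\Theta-a$ is bounded on $P^{k+1}$.
\end{thm}

\begin{defn}
An $H$-invariant cochain $c$ \emph{decays modulo $H$} if, for each fixed $(g_0,\ldots,g_k)$, the function $Hg\mapsto c(gg_0,\ldots,gg_k)$ tends to zero at infinity in $H\backslash G$.
\end{defn}

In this case $|W(c)|$ tends to zero at infinity in $H\backslash\Mt$, because only finitely many $\chi_g$ are non-zero near a compact fundamental domain.

\begin{cor}\label{decaying}
Let $P$ be a peripheral subgroup of a relatively hyperbolic group $G$, and let $\omega_0\colon P^{k+1}\to\CC$ be an alternating $P$-invariant cocycle, where $k\ge1$. Then there is a $P$-invariant cochain $c$ on $G$ which decays modulo $P$, such that $\delta c$ is bounded and $c-\omega_0$ is bounded on $P^{k+1}$.
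\end{cor}

\begin{proof}
Apply Theorem~\ref{extension} with $E=\ell^1(G/P)$, taking $a$ to be $\omega_0$ times the basis vector at the coset $P$. For $\bar g\in G^{k+1}$, let $c(\bar g)$ be the coordinate of $\Theta(\bar g)$ at $P$. Then $c(g\bar g)$ is the coordinate of $\Theta(\bar g)$ at $g^{-1}P$. This gives both the invariance and the decay.
\end{proof}

\begin{thm}\label{vanishing}
Suppose that $H_k(\Mt;\Q)=0$ for $1\le k\le u$ and that $G$ is non-elementary relatively hyperbolic. Let $\omega\in H^u(G)$ satisfy $\varphi^*\omega=\mu\omega$, where $|\mu|=\lambda$. If $V\le G$ and $\varphi^n(V)$ is parabolic for infinitely many $n\ge0$, then $\omega|_V=0$.
\end{thm}

\begin{proof}
There are a peripheral subgroup $P$ and, for infinitely many $n$, automorphisms $\theta_n$ in the outer class of $\varphi^n$ with $\theta_n(V)\le P$. We only consider these $n$. Represent $\omega|_P$ by an alternating cocycle $\omega_0$, and let $c$ be given by Corollary~\ref{decaying}. The cochains $\theta_n^*c$ are $V$-invariant.

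Suppose that $\omega|_V\ne0$. By Observation~\ref{comparison} and Poincar\'e duality, there is a closed, compactly supported $s$-form $b$ on $V\backslash\Mt$ such that the functional
$$
I(a)=\int_{V\backslash\Mt}W(a)\wedge b,
$$
defined on $V$-invariant $u$-cochains, takes the value $1$ on representatives of $\omega|_V$. It vanishes on coboundaries of $V$-invariant cochains, and $|I(a)|\le C\|a\|_\infty$. We estimate $I(\theta_n^*c)$ in two ways.

\medskip

First, choose a $V$-equivariant retraction $\pi\colon G\to V$. The prism operator
$$
(ha)(g_0,\ldots,g_k)=\sum_{i=0}^k(-1)^ia(g_0,\ldots,g_i,\pi g_i,\ldots,\pi g_k)
$$
preserves $V$-invariance, is bounded for the supremum norm in each degree, and satisfies $\pi^*a-a=\delta ha+h\delta a$. Since $\|\delta\theta_n^*c\|_\infty=\|\delta c\|_\infty$, we get
$$
I(\theta_n^*c)=I(\pi^*\theta_n^*c)+O(1)=I(\pi^*\theta_n^*\omega_0)+O(1).
$$
The cocycle $\pi^*\theta_n^*\omega_0$ represents $(\theta_n^*\omega)|_V=\mu^n\omega|_V$. Hence
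\begin{equation}\label{lower}
I(\theta_n^*c)=\mu^n+O(1).
\end{equation}

\medskip

Second, fix $m\ge0$ and put $c_m=(\varphi^m)^*c$. This decays modulo the infinite index subgroup $\varphi^{-m}(P)$. For $n\ge m$, the automorphism $\varphi^{-m}\theta_n$ is associated to a lift $F$ of $f^{n-m}$, and it pulls $c_m$ back to $\theta_n^*c$. So Lemma~\ref{homotopy} gives
$$
W(\theta_n^*c)=F^*W(c_m)-dK_F(\theta_n^*c)-K_F(\theta_n^*\delta c).
$$
All of these forms descend to $V\backslash\Mt$, as does $K_F(\theta_n^*c)$. Wedge with $b$ and integrate. The exact term contributes nothing. Let $B\subseteq\Mt$ be a compact set mapping onto the support of $b$. By \eqref{exterior} and Lemma~\ref{homotopy},
$$
|I(\theta_n^*c)|\le C\int_B\big(|W(c_m)|\circ F\big)J_{n-m}+C\|\delta c\|_\infty\int_BJ_{n-m}.
$$
As $n\to\infty$, the first term is $o(\lambda^n)$ by Corollary~\ref{escape}. By Lemma~\ref{volume}, the second is at most $C'\lambda^{n-m}$, where $C'$ depends on neither $n$ nor $m$.

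Comparing with \eqref{lower} and letting $n\to\infty$, we obtain $1\le C'\lambda^{-m}$. This is false for large $m$.
\end{proof}

\section{Fundamental Groups with Infinitely Many Ends}

\subsection{Acyclic universal covers}

\mainends

\begin{proof}
The hypotheses pass to finite covers. So by Lemma~\ref{reduction} we may suppose, for a contradiction, that $M$ has a normalised Anosov diffeomorphism with $u\le d/2$. Let $\omega\in H^u(G)$ be given by Corollary~\ref{group class}.

By Dunwoody's accessibility theorem \cite{Dunwoody}, $G$ acts cocompactly on a tree with finite edge stabilisers, and with finitely generated vertex stabilisers having at most one end. Thus $G$ is hyperbolic relative to the one-ended vertex groups \cite{Bowditch}, and it is non-elementary.

Since $u\ge2$, the edge groups have no cohomology in degree $u-1$. By the Mayer--Vietoris sequence, $\omega$ is non-zero on some vertex group $V$, which is then infinite and so one-ended. Each $\varphi^n(V)$ is also one-ended, so it fixes a vertex and is parabolic. This contradicts Theorem~\ref{vanishing}.
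\end{proof}

\subsection{Connected sums}

Here no quasi-cocycles are needed, since Poincar\'e duality provides compactly supported forms.

\mainsums

\begin{proof}
Suppose otherwise, and pass to the finite cover given by Lemma~\ref{reduction}. This is cut by finitely many disjoint $(d-1)$-spheres into at least two pieces. Once capped off, these are finite covers of the original summands, and we rename them $M_i$. Then $G$ is a free product of the one-ended groups $P_i=\pi_1(M_i)$ and a free group. By Kurosh's theorem, $\varphi$ permutes the conjugacy classes of the $P_i$. After taking a power, we may assume that $f$ lifts to a diffeomorphism $f_i$ of each of the infinite covers $\widehat M_i=P_i\backslash\Mt$.

Let $k\in\{s,u\}$, so that $2\le k\le d-2$. By Mayer--Vietoris, $H_k$ of any cover of $M$ is the direct sum of $H_k$ of its capped pieces, and different pieces are orthogonal for the intersection pairing. In particular, the pairing $H_u(\Mt)\times H_s(\Mt)\to\CC$ is zero. Let $L_k\subseteq H_k(M)$ be the image of $H_k(\Mt)$. It is $f$-invariant. Also $L_u\cdot L_s=0$, because the intersection number of two projected cycles is a sum of intersection numbers of translates in $\Mt$.

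One piece of $\widehat M_i$ is $M_i$, and all the others are universal covers $\Mt_j$. So
$$
H_u(\widehat M_i)=H_u(M_i)\oplus N_i,
$$
where $N_i$ maps into $L_u$. By hypothesis and Poincar\'e duality for $M_i$, the subspace $N_i$ consists of exactly those classes which pair trivially with $H_s(\widehat M_i)$. Hence it is $f_i$-invariant.

Given $z\in H_u(\widehat M_i)$ and $w\in H_s(\widehat M_i)$, represent their Poincar\'e duals by compactly supported forms $b$ and $a$. By \eqref{exterior} and Corollary~\ref{escape},
$$
|(f_i^n)_*z\cdot w|=\Big|\int_{\widehat M_i}(f_i^n)^*a\wedge b\,\Big|=o(\lambda^n).
$$
So $f_i$ has spectral radius less than $\lambda$ on the finite dimensional space $H_u(\widehat M_i)/N_i$. The direct sum of these spaces maps equivariantly onto $H_u(M)/L_u$. Therefore $f_*$ has spectral radius less than $\lambda$ on $H_u(M)/L_u$. By symmetry, $f_*^{-1}$ has spectral radius less than $\lambda$ on $H_s(M)/L_s$.

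By Proposition~\ref{top eigenvalue} there is a non-zero $z\in H_u(M)$ with $f_*z=\mu z$ and $|\mu|=\lambda$. It must lie in $L_u$. So $w\mapsto z\cdot w$ is a non-zero functional on $H_s(M)/L_s$. But $z\cdot f_*^{-1}w=\mu\,(z\cdot w)$, so $\mu$ is an eigenvalue of $f_*^{-1}$ on that space, a contradiction.
\end{proof}

\begin{rem}
The hypothesis on the pairing holds whenever $M_i$ fibres over a closed aspherical manifold of positive dimension, since any two cycles in $\Mt_i$ can then be pushed into different fibres. For example, $T^2\times N$ is an allowed summand for every closed manifold $N$.
\end{rem}

\section{Relatively Hyperbolic Fundamental Groups}\label{section rel hyp}

In the next two subsections, $G$ is a finitely presented, torsion-free group which is non-elementary hyperbolic relative to finitely many subgroups $P_i$. We assume that $G$ does not split over a cyclic subgroup, trivial or infinite. Fix a finite symmetric generating set $\mathcal S$, and let $X$ be the Cayley graph of $G$ with respect to $\mathcal S\cup\bigcup_iP_i$. We write $|g|_X$ for the corresponding word length.

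The division into sequences of homomorphisms which diverge in $X$, and those which do not, is as in the work of Groves and Hull \cite{GH}.

\subsection{Bounded displacement}

The graph $X$ is hyperbolic and the action of $G$ is acylindrical \cite[Proposition 5.2]{OsinAcyl}. That is, for each $\varepsilon$ there is a $Q$ such that at most $Q$ elements move both of two sufficiently distant points by at most $\varepsilon$. For $g\ne1$, let
$$
E(g)=\{x\in G : xg^kx^{-1}=g^{\pm k}\text{ for some }k\ge1\}.
$$
If $g$ is loxodromic then $E(g)$ is virtually cyclic \cite[Lemma 6.5 and Corollary 6.6]{DGO}, and hence cyclic. The same follows if some automorphic image of $g$ is loxodromic.

The next lemma is an instance of the method of Bestvina and Paulin \cite{Paulin}; compare \cite[Section 4]{GH}.

\begin{lemma}\label{bounded}
There is an $L$ such that every outer class of automorphisms of $G$ contains a $\theta$ with $|\theta(a)|_X\le L$ for all $a\in\mathcal S$.
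\end{lemma}

\begin{proof}
Otherwise there are $\theta_n\in\aut(G)$ for which $\min_{x\in G}\max_{a\in\mathcal S}d_X(x,\theta_n(a)x)$ tends to infinity. Rescale $X$ by these numbers and take an ultralimit. This yields a minimal action of $G$ on an $\mathbb R$-tree, without global fixed point \cite[Theorem 4.4]{GH}.

Suppose that $g\ne1$ and $h$ fix a non-degenerate arc. The arc is a limit of longer and longer geodesics in $X$, whose endpoints are moved by $\theta_n(g)$ and $\theta_n(h)$ through a vanishing fraction of their length. Such isometries act on the middle third of the geodesic as translations, up to an error depending only on $X$. So there is an $\varepsilon$, depending only on $X$, such that for each fixed $j$ and almost all $n$:
\begin{enumerate}[(i)]
\item $\theta_n(g^jhg^{-j}h^{-1})$ moves the middle third by at most $\varepsilon$;
\item so does $\theta_n(g^j)$, unless $\theta_n(g)$ is loxodromic.
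\end{enumerate}
Take $Q$ from acylindricity, and let $1\le j\le Q+1$. Since $g$ has infinite order, (ii) shows that $\theta_n(g)$ is loxodromic for almost all $n$. So $E(g)$ is cyclic. By (i), two of the commutators coincide, so $h$ commutes with a non-trivial power of $g$. Thus the stabiliser of any arc fixed by $g$ lies in the cyclic group $E(g)$.

It follows that arc stabilisers satisfy the ascending chain condition, and the action is stable. By \cite[Theorem 9.5]{BF}, either the tree is a line, or $G$ splits over a subgroup $H$ having a normal subgroup $H_0$ which fixes an arc, with $H/H_0$ cyclic. In the first case $G$ would be soluble, which it is not. In the second case, either $H_0$ is trivial, or $H_0=\langle g\rangle$ is infinite and $H\le E(g)$. Either way $H$ is cyclic, contrary to our assumption.
\end{proof}

\subsection{A limiting splitting}

Fix an ultrafilter $\UU$ on $\N$ which contains all sets of density one. Then every member of $\UU$ has positive upper density. We regard $G$ and the ultrapowers $P_i^{\UU}$ as subgroups of the ultrapower $G^{\UU}$. Let $\Lambda$ be the group obtained from $G$ by amalgamating each $P_i^{\UU}$ along $P_i$.

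\begin{lemma}\label{amalgam}
The natural map $\Lambda\to G^{\UU}$ is injective.
\end{lemma}

\begin{proof}
An element of $\Lambda\setminus G$ can be written as $w=g_0p_1g_1\cdots p_mg_m$, where $m\ge1$, $g_j\in G$ and $p_j\in P_{i_j}^{\UU}\setminus P_{i_j}$, and where $g_j\notin P_{i_j}$ if $0<j<m$ and $i_j=i_{j+1}$. Choose representing sequences $p_j(n)$, and so $w(n)$.

In the Bowditch boundary \cite{Bowditch}, $P_i$ is the stabiliser of a point $\zeta_i$, and it acts properly discontinuously on the complement of that point. The $\zeta_i$ lie in distinct orbits. So $g_j\zeta_{i_{j+1}}\ne\zeta_{i_j}$ for $0<j<m$.

Along $\UU$, the sequence $p_j(n)$ leaves every finite set. Hence $p_j(n)x_n\to\zeta_{i_j}$ whenever $x_n\to x\ne\zeta_{i_j}$. Choose a boundary point $x$ other than $g_m^{-1}\zeta_{i_m}$ and $g_0\zeta_{i_1}$. Applying the letters of $w$ from right to left, we get $w(n)x\to g_0\zeta_{i_1}\ne x$. So $w$ has non-trivial image.
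\end{proof}

\begin{prop}\label{parabolic carrier}
Let $\varphi\in\aut(G)$, and let $0\ne\omega\in H^u(G)$ satisfy $\varphi^*\omega=\mu\omega$, where $\mu$ is not a root of unity. Then there is a subgroup $V\le G$ such that $\omega|_V\ne0$ and $\varphi^n(V)$ is parabolic for infinitely many $n\ge0$.
\end{prop}

\begin{proof}
For each $n$, choose $\theta_n$ in the outer class of $\varphi^n$ as in Lemma~\ref{bounded}. These define a homomorphism $G\to G^{\UU}$. The image of each generator is a product of at most $L$ elements of $\mathcal S\cup\bigcup_iP_i^{\UU}$. So by Lemma~\ref{amalgam} we obtain a homomorphism $G\to\Lambda$, and hence an action of $G$ on the Bass--Serre tree of $\Lambda$.

Call a vertex of this tree \emph{central} if it is a coset of $G$, and \emph{peripheral} if it is a coset of some $P_i^{\UU}$. Every edge joins vertices of different kinds. Pass to a minimal $G$-invariant subtree, which may be a single vertex. The quotient is a finite graph of groups. Its edge groups are infinite, since $G$ is torsion-free and does not split over the trivial group.

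\medskip

Let $Y$ be a $K(G,1)$ built as the corresponding graph of spaces. Cutting along the middles $Y_e$ of the edge cylinders divides it into pieces $Y_v$, one for each vertex. Choose a finite subcomplex $Z\subseteq Y$ carrying a cycle $z$ with $\langle\omega,z\rangle=1$. Enlarge $Z$ so that each $Z_e=Z\cap Y_e$ and each $Z_v=Z\cap Y_v$ is non-empty and connected, and so that each $\pi_1(Z_e)$ has infinite image in $G$.

The image $G_v$ of $\pi_1(Z_v)$ in $G$ is finitely generated and fixes a vertex of the same kind as $v$. By considering its generators, we find a set $\mathcal N\in\UU$ such that:
\begin{enumerate}[(i)]
\item if $v$ is central, then the homomorphisms $\varphi^n|_{G_v}$, for $n\in\mathcal N$, agree up to conjugation in $G$;
\item if $v$ is peripheral, then $\varphi^n(G_v)$ is parabolic for all $n\in\mathcal N$.
\end{enumerate}
As $\mathcal N$ has positive upper density, there is a $k\ge1$ such that $n,n+k\in\mathcal N$ for infinitely many $n$. By (i), the restriction of $\varphi^k$ to each central $G_v$ is a conjugation.

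\medskip

Let $\alpha\colon Z\to Y$ be the inclusion, and let $\beta$ be its composition with a self-map of $Y$ inducing $\varphi^k$. Since $Y$ is aspherical, $\alpha$ and $\beta$ are homotopic on each central $Z_v$. These subcomplexes are disjoint, so after a homotopy of $\beta$ we may assume that $\alpha=\beta$ on all of them.

Let $D$ be the double of the union of the peripheral $Z_v$ along the $Z_e$. Define $\sigma\colon D\to Y$ to be $\alpha$ on one half and $\beta$ on the other. Write $z=z_1+z_2$, with $z_1$ supported in the central pieces and $z_2$ in the peripheral ones. The difference of the two copies of $z_2$ is a cycle in $D$, and its image is $\beta_*z-\alpha_*z$. Now
$$
\langle\omega,\beta_*z-\alpha_*z\rangle=\mu^k-1\ne0 .
$$
So $\sigma^*\omega$ is non-zero on some component $D_0$ of $D$. Put $V=\sigma_*\pi_1(D_0)$. Then $\omega|_V\ne0$.

\medskip

It remains to show that $\varphi^n(V)$ is parabolic whenever $n,n+k\in\mathcal N$. If the graph has no edges, this is (ii). Otherwise $D_0$ consists of two copies of one $Z_v$. Consider the connected regular cover of $D_0$ defined by $\varphi^n\circ\sigma_*$, whose deck group is $\varphi^n(V)$.

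Each component of the preimage of a copy of $Z_v$ has stabiliser conjugate in $G$ to $\varphi^n(G_v)$ or to $\varphi^{n+k}(G_v)$. This is infinite and parabolic, so it lies in a unique conjugate of a peripheral subgroup. If two such components meet, they do so along a cover of some $Z_e$, and so their stabilisers have infinite intersection. By almost malnormality and connectedness, all the components determine the same conjugate $P$. Hence $\varphi^n(V)$ normalises $P$, and therefore lies in $P$.
\end{proof}

\subsection{Aspherical manifolds}

\mainrelhyp

\begin{proof}
A finite index subgroup of a non-elementary relatively hyperbolic group is again one; see \cite[Theorem 9.1]{Hruska}. So by Lemma~\ref{reduction} we may suppose, for a contradiction, that $M$ has a normalised Anosov diffeomorphism. In particular $M$ is orientable and $d\ge4$.

The group $G=\pi_1(M)$ is finitely presented and torsion-free. Suppose that it splits over a cyclic subgroup. The vertex groups have infinite index, so they are fundamental groups of non-compact aspherical $d$-manifolds, and have no homology in degree $d$. The edge group has no homology in degree $d-1$. The Mayer--Vietoris sequence then gives $H_d(G)=0$, which is false. So $G$ satisfies the assumptions of this section.

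Let $\omega$ be given by Corollary~\ref{group class}. Its eigenvalue has modulus $\lambda>1$. By Proposition~\ref{parabolic carrier}, $\omega$ is non-zero on a subgroup $V$ such that $\varphi^n(V)$ is parabolic for infinitely many $n$. This contradicts Theorem~\ref{vanishing}.
\end{proof}

\end{document}
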